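\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\H{{\mathbb H}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\GL{{\rm GL}}
\def\Tr{{\rm Tr}}
\def\ddb{\partial\bar\partial}

\begin{document}

\title{The complex lift of the ad\`ele class space\\[0.2cm]
\large Number fields, uniqueness and Frobenius divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend to every number field $K$ the complex lift of the ad\`ele class space constructed by Connes and Consani for the rationals. The whole lift, including its boundary and its degenerate points, is the space of complex points of a moduli stack over $\Z$ of $1$-motives with a triangular structure. Its open part classifies complex tori up to isogeny, and these are all abelian varieties exactly when $K$ is totally real. We determine the fibers of the map to the $\GL(2)$-system and characterize the lift by a universal property.

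For $K=\Q$ we then solve, over the classical orbit and at the level of measure theory, the problem of lifting the continuous Frobenius divisors $D(f)$ without Witt coefficients. For $f$ smooth with compact support, $D(f)$ lifts to a divisor on the square of the complex lift. For $f\geq0$, $f\ne0$, it has no effective lift on any ergodic complex lift. It does have one on an explicit non-ergodic lift, where the Frobenius flow is holomorphic.
\end{abstract}

\section{Introduction}

The subject of this paper is the complex geometry which lies above the ad\`ele class space. Our work rests on the following developments.

\medskip
\noindent -~The trace formula of Connes \cite{Co}, which relates the explicit formulas of a global field to the action of the ideles on its ad\`ele class space.

\smallskip
\noindent -~The Scaling Site \cite{CCscal}, which gives the basic sector of this space, for $\Q$, the structure of a tropical curve.

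\smallskip
\noindent -~The complex lift $\cC_\Q=P(\Q)\backslash\A_\Q^2$ of Connes and Consani \cite{CC}, where $P$ is the $ax+b$ group. Their main result identifies its open part with the space of isogeny classes of elliptic curves with a triangular structure, and relates it to the $\GL(2)$-system of \cite{CM}. The Frobenius flow does not preserve the complex structure, and they lift it by using coefficients in a Witt ring.

\smallskip
\noindent -~The recent description of the ad\`ele class space of $\Q$ itself as a moduli space of rank one groups \cite{CCjac}, and the study of the complex points of the absolute curve at each prime \cite{CCabs}.

\medskip
The construction of \cite{CC} leaves three questions. It is confined to $\Q$, and on the boundary it gives only a partial description by pseudolattices. It depends on the choice of a compactification of $\R$, and one would like to know in what sense the outcome is canonical. Finally, the Riemann--Roch strategy needs a lift, to the square of the complex space, of the divisors
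\[
D(f)=\int f(\lambda)\,\Psi_\lambda\,d^*\lambda,
\]
where the $\Psi_\lambda$ are the Frobenius correspondences. This is part of the step singled out in \cite[Sect.~3.4]{CC} as the most problematic. Continuous divisors are lifted there only on the curve, by the method of Jessen and Tornehave \cite{JT}.

Our first main result (Sect.~\ref{sec:moduli}) extends the moduli interpretation to all points of $\cC_K=P(K)\backslash\A_K^2$, for all number fields $K$. Theorem~\ref{motives} identifies $\cC_K$ with the complex points of a stack over $\Z$, which classifies triangular $1$-motives up to isogeny. Theorem~\ref{tori} identifies its open part with the space of isogeny classes of triangular complex tori of dimension $[K:\Q]$. When $K$ has a complex place almost none of these tori is algebraic, and this is why $1$-motives are used. Theorem~\ref{theta} computes the fibers of the map to the $\GL(2)$-system.

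In Sect.~\ref{sec:unique} we allow as fiber of a complex lift any compact space with suitable symmetries. Theorem~\ref{universal} shows that $\cC_K$ is the final object among the ergodic lifts whose units are classified by their slopes and have the slope $1$. Theorem~\ref{ideles} shows that an idele $u$ acts holomorphically on $\cC_K$ if and only if $u_\infty\in K^\times$, and provides a larger lift on which all ideles do.

Our second main result (Sect.~\ref{sec:frob}) concerns $K=\Q$ and the square of the classical orbit. It has three parts.
\begin{enumerate}
\item For every real $f\in C_c^\infty(\R_+^*)$, the divisor $D(f)$ lifts to a divisor on the square of $\cC_\Q$ (Theorem~\ref{signed}).
\item On an arbitrary ergodic lift, $\int\Psi_\lambda\,d\mu(\lambda)$ has an \emph{effective} lift if and only if the positive measure $\mu$ is carried by the ratios of eigenvalues of the fiber. For $\cC_\Q$ these are the rational numbers (Theorem~\ref{effective}).
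\item On the larger lift of Theorem~\ref{ideles}, which is not ergodic, every $D(f)$ with $f\geq 0$ has an effective lift (Theorem~\ref{hull}).
\end{enumerate}
The most natural hope, an ergodic lift on which $D(f)$ is assembled from holomorphic Frobenius graphs, is therefore ruled out. The proof of the second part is the hardest in the paper. It rests on a theorem about families of lines over a product of two ergodic flows, to which Sect.~\ref{sec:lines} is devoted. Our divisors depend only measurably on the leaf. We do not construct an intersection theory or prove a Riemann--Roch formula, and we draw no conclusion on the zeros of $\zeta$.

Several ideas come from earlier work. The description of $1$-motives by their periods is due to Deligne \cite{De}. For totally real $K$ and invertible level structures, our moduli problem is the one met at the cusps of Hilbert modular varieties \cite{Ra,Pi}, and the corresponding $\GL(2)$-systems are those of Ha and Paugam \cite{HP}. Complex tori with prescribed endomorphisms are studied in \cite{OZ}. The universal property combines the asymptotic cycles of Schwartzman \cite{Sc} with the semiconjugacy argument of Franks \cite{Fr}. In Sect.~\ref{sec:lines} we use a lemma of Host \cite{Ho}, and a quadratic estimate in the spirit of Davidson's second order theory of line processes \cite{Da}.

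\section{The lift of a number field as a moduli space}\label{sec:moduli}

In this section we give two descriptions of $\cC_K$. The first one is algebraic and covers all points. The second one is analytic and leads to the $\GL(2)$-system.

\subsection{Notations}

Let $K$ be a number field of degree $d$, with ring of integers $\cO$ and ad\`ele ring $\A=\A_f\times V$, where $V=K\otimes\R$. We put $K_\C=K\otimes_\Q\C=V\oplus iV$. The symbol $i$ always refers to the second factor of this tensor product, also at the complex places. We write $e(t)=\exp(2\pi it)$.

The group $G=\A/K$ is compact and contains $V$ as a dense subgroup. Let $\psi$ be its standard character, with $\psi(v)=e(\Tr\,v)$ for $v\in V$. The map $r\mapsto\psi(r\,\cdot)$ identifies $K$ with the dual of $G$.

The group $P(K)$ acts on $\A^2$ by $(x,y)\mapsto(ax+b,ay)$, and we set
\[
\cC_K:=P(K)\backslash\A^2=K^\times\backslash(G\times\A).
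\]
The variable $y$ maps $\cC_K$ onto the ad\`ele class space $K^\times\backslash\A$. The coordinate $z=x_\infty+iy_\infty\in K_\C$ transforms by $z\mapsto az+b$, so that $\cC_K$ is foliated by complex leaves of dimension $d$. We let $\cC_K^o$ be the open part where $y_\infty\in V^\times$. A point is \emph{degenerate} if $y_f=0$ and $x_f\in K$.

\subsection{Triangular motives}

An \emph{$\cO$-torus} over a scheme $S$ is an algebraic torus $T$ with an action of $\cO$, which is locally for the \'etale topology of the form $\G_m\otimes_\Z\fa$, with $\fa$ a fractional ideal. We let $\tilde T$ be the group of sequences $(t_n)_{n\geq1}$ in $T$ such that $t_{nk}^k=t_n$. An isogeny $T\to T'$ induces an isomorphism $\tilde T\to\tilde T'$.

\begin{definition}
A \emph{triangular motive} over $S$ is a triple $(T,\xi,\eta)$, where $T$ is an $\cO$-torus, $\xi,\eta\in\tilde T(S)$ and $\xi_1=1$. An \emph{isogeny} of triangular motives is an $\cO$-linear isogeny of tori which respects $\xi$ and $\eta$.
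\end{definition}

The point $q=\eta_1$ defines a $1$-motive $[\cO\to T]$, $1\mapsto q$. Its Tate module is an extension of $\hat\cO$ by the Tate module of $T$, and $\xi,\eta$ are elements of it which lie above $0$ and $1$. This explains the terminology.

Let $\G=\tilde T$ for $T=\G_m\otimes\cO$. It is an affine group scheme over $\Z$ on which $K$ acts. Let $\G_0\subset\G$ be the subsheaf of sequences whose first term is locally of finite order. It is an increasing union of closed subgroup schemes. By the stack of triangular motives up to isogeny we mean the \'etale stack obtained by inverting the isogenies.

\begin{theorem}\label{motives}\
\begin{enumerate}
\item[(i)] The stack of triangular motives up to isogeny is the quotient stack $[(\G\times\G_0)/K^\times]$.
\item[(ii)] Its groupoid of complex points is that of the action of $K^\times$ on $G\times\A$. Thus $\cC_K$ is the set of isogeny classes of triangular motives over $\C$. Two of them are in the same class if and only if they admit isogenies to a common third one.
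\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $X_*(T)$ be the sheaf of cocharacters. The $K$-bases of $X_*(T)\otimes\Q$ form a $K^\times$-torsor, and each basis identifies $\tilde T$ with $\G$. Hence $(\eta,\xi)$ gives an equivariant map from this torsor to $\G\times\G_0$, which is unchanged by isogenies.

Conversely, fix a section $(\eta,\xi)$ of $\G\times\G_0$. The triangular motives with a basis which give this section are the locally constant families of fractional ideals $\fa$ such that $\xi$ has trivial image in $\G_m\otimes\fa$. The isogenies which respect the bases are the inclusions. This ordered set is locally non-empty, since it contains $N^{-1}\cO$ for suitable $N$. It is filtered, since it is stable under sums. Inverting the arrows of a non-empty filtered ordered set gives a groupoid equivalent to a point. So the triangular motives with a basis form, up to isogeny, the sheaf $\G\times\G_0$, and dividing by $K^\times$ gives (i).

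(ii) Identify $\C^\times$ with $\C/\Z$, so that the complex points of $\G_m\otimes\fa$ form $K_\C/\fa$. For $x_f\in\A_f$ choose $x_n\in K$ with $x_n-x_f\in n\hat\fa$. The map
\begin{equation}\label{roots}
(\A_f\times K_\C)/K\to\G(\C),\qquad (x_f,z)\mapsto\Big(\frac{x_n-z}{n}\bmod\fa\Big)_{n\geq1}
\end{equation}
is well defined, $K$-linear and compatible with inclusions of ideals. It is bijective, because both sides are extensions of $K_\C/\fa$ by $\hat\fa$. The first term has finite order exactly when $z\in K$, so $\G_0(\C)$ consists of the classes of the pairs $(y_f,0)$. Writing $z=x_\infty+iy_\infty$ we obtain $(\G\times\G_0)(\C)=G\times\A$. The last assertion follows since the ordered set in (i) is filtered.
\end{proof}

\subsection{Triangular tori and isogenies}

\begin{definition}
A \emph{triangular torus} is a compact complex torus $E=L/\Lambda$ with an action of $\cO$ for which $L$ is free of rank one over $K_\C$, together with
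\begin{enumerate}
\item[(a)] an $\cO$-linear map $\chi:\Lambda\to\cO$ whose kernel spans $L$ over $\C$;
\item[(b)] elements $\xi,\eta$ of the Tate module $\Lambda\otimes\hat\Z$ such that $\chi(\xi)=0$ and $\chi(\eta)=1$.
\end{enumerate}
An \emph{isogeny} is an $\cO$-linear isogeny of tori which respects $\chi$, $\xi$ and $\eta$.
\end{definition}

For totally real $K$ the condition on the kernel in (a) is automatic. For $K=\Q$ the definition contains both the triangular structures of \cite[Sect.~6.4]{CC} and the degenerate ones of \cite[Sect.~6.8]{CC}.

\begin{theorem}\label{tori}\
\begin{enumerate}
\item[(i)] The space $\cC_K^o$ is the set of isogeny classes of triangular tori. The torus which corresponds to a triangular motive is $T(\C)/\cO q$, up to isogeny.
\item[(ii)] At a non-degenerate point, $\chi$ is determined by $\xi$ and $\eta$.
\item[(iii)] If $K$ is totally real, all triangular tori are abelian varieties. If $K$ has a complex place, those which are abelian varieties correspond to a set of values of $z$ of measure zero.
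\end{enumerate}
\end{theorem}

\begin{proof}
(i) The space $\Lambda\otimes\Q$ has dimension $2$ over $K$. Choose a basis $(e_1,e_2)$ with $\chi(e_1)=0$ and $\chi(e_2)=1$. By (a), $e_1$ is a basis of $L$ over $K_\C$, and we can write
\[
e_2=-ze_1,\qquad \xi=y_fe_1,\qquad \eta=x_fe_1+e_2 .
\]
Since $\Lambda$ is a lattice, the imaginary part $y_\infty$ of $z$ is invertible. The other admissible bases are $(e_1/a,\ e_2-be_1/a)$, and they replace $(x,y)$ by $(ax+b,ay)$. We obtain a point of $\cC_K^o$ which is invariant under isogenies.

Conversely, let $y_\infty$ be invertible and identify $V^2$ with $K_\C$ by $(u_1,u_2)\mapsto u_1-u_2z$. The triangular tori with a basis which give $(x,y)$ are the $\cO$-lattices $\Lambda\subset K^2$ on which the second coordinate has range $\cO$, and whose completion contains $(y_f,0)$ and $(x_f,1)$. The lattice $\fa\oplus\cO$ is one of them as soon as $x_f,y_f\in\hat\fa$, and the sum of two of them is another. This proves the bijection. For $\Lambda=\fa\oplus\cO$, formula \eqref{roots} gives $q=-z$ in $T(\C)=K_\C/\fa$, and so $E=T(\C)/\cO q$.

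(ii) A linear form $cu_1+c'u_2$ satisfies (b) if and only if
\begin{equation}\label{degen}
cy_f=0,\qquad cx_f+c'=1 .
\end{equation}
If $c\neq0$ these equations force the point to be degenerate. If $c=0$ then $c'=1$.

(iii) Multiplication by $i$ is given on $V^2$ by the matrix
\[
J=y_\infty^{-1}\begin{pmatrix}-x_\infty&x_\infty^2+y_\infty^2\\-1&x_\infty\end{pmatrix},
\]
of trace $0$ and determinant $1$. At a real place $v$ the quadratic form $\det(u,J_vu)$ is definite. If $K$ is totally real, $\Tr(a\det(u,w))$ is therefore a Riemann form for any $a\in K$ with suitable signs.

Let $v$ be a complex place, and let $\epsilon$ be a rational alternating form on $K^2$. Suppose that $\epsilon$ is a Riemann form for a set of $z$ of positive measure. The relation
\begin{equation}\label{anti}
\epsilon(Ju,w)+\epsilon(u,Jw)=0
\end{equation}
is real analytic in $z$, so it holds on a whole component of $V\times V^\times$. On this component $J_v$ ranges over an open subset of the quadric $\{\det=1\}$ in $\mathfrak{sl}_2(K_v)$.

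This open subset spans $\mathfrak{sl}_2(K_v)$ over $\R$. Indeed, a complex linear form whose real part vanishes on it is constant on the quadric. It is then zero, since the quadric is stable under $J\mapsto-J$ and spans the space.

Thus \eqref{anti} holds on $K_v^2$ for every element of $\mathfrak{sl}_2(K_v)$. Take a point where $\epsilon$ is a Riemann form, and put $N=\sqrt{-1}\,J_v$ with $\sqrt{-1}\in K_v$. Then $N$ commutes with $J_v$, so it is antisymmetric for the definite form $\epsilon(u,J_vw)$. This contradicts $N^2=1$. Since there are countably many $\epsilon$, the result follows.
\end{proof}

\subsection{The map to the $\GL(2)$-system}

We embed $K_\C^\times$ in $\GL_2(V)$ by $s+it\mapsto\left(\begin{smallmatrix}s&t\\-t&s\end{smallmatrix}\right)$ and consider
\[
\theta:\cC_K\to\GL_2(K)\backslash M_2(\A)/K_\C^\times,\qquad
\theta(x,y)=\begin{pmatrix}y&x\\0&1\end{pmatrix}.
\]
On $\cC_K^o$ this is the map which forgets $\chi$. A degenerate point has a representative with $x_f=0$, so the degenerate points form the quotient $K^\times\backslash K_\C$.

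\begin{theorem}\label{theta}\
\begin{enumerate}
\item[(i)] The fiber of $\theta$ through a non-degenerate point of $\cC_K$ consists of that point alone.
\item[(ii)] The fiber through a degenerate point $z$ consists of the degenerate points $z/(cz+1)$, where $c\in K$ and $cz+1\in K_\C^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\gamma\in\GL_2(K)$, with second row $(c,c')$, takes the matrix of $(x,y)$ to the matrix of $(x',y')$ modulo $K_\C^\times$. The second rows at the finite places give \eqref{degen}.

(i) Here $\gamma\in P(K)$. The second rows at infinity then show that the element of $K_\C^\times$ involved is $1$.

(ii) By (i) both points are degenerate, and we take $x_f=x_f'=0$. The condition at the finite places now means that $\gamma=\left(\begin{smallmatrix}a&0\\c&1\end{smallmatrix}\right)$. Identify a row $(y,x)\in V^2$ with $x+iy\in K_\C$. The right action of $s+it$ becomes multiplication by $s-it$. The condition at infinity says that $(az,cz+1)$ is a multiple of $(z',1)$ by a unit, which is the assertion.
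\end{proof}

\section{Uniqueness and symmetries}\label{sec:unique}

We now replace $G$ by a general compact space. This allows us to say in what sense $\cC_K$ is canonical, and to restore the symmetries which it lacks.

\subsection{Complex lifts and their slopes}

\begin{definition}
Let $Z$ be a compact metrizable space with a continuous action of $V\rtimes K^\times$, the group $K^\times$ being discrete. We write the action so that $a(\zeta+v)=a\zeta+av$. Assume that the stabilizers in $V$ are discrete, and let $m$ be an invariant probability measure of full support. The \emph{complex lift with fiber $Z$} is
\[
\cC(Z):=K^\times\backslash(Z\times\A).
\]
It is \emph{ergodic} if $V$ acts ergodically on $(Z,m)$. A \emph{morphism} of lifts is a continuous equivariant map between their fibers.
\end{definition}

The group $K_\C$ acts on $Z\times\A$ by $(\zeta,y)+(v+iw)=(\zeta+v,y+w)$. Its orbits are the complex leaves, and $K^\times$ permutes them holomorphically. A morphism is holomorphic on the leaves and lies over the identity of the ad\`ele class space. The lift $\cC_K=\cC(G)$ is ergodic.

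Recall that $H^1(Z,\Z)$ is the group of continuous maps $g:Z\to U(1)$ modulo exponentials. Write $g(\zeta+v)=g(\zeta)e(c_g(v,\zeta))$, with $c_g$ continuous and $c_g(0,\cdot)=0$. The \emph{slope} $s(g)\in V$ is defined by
\[
\int c_g(v,\zeta)\,dm(\zeta)=\Tr(s(g)v).
\]
This gives a homomorphism $s:H^1(Z,\Z)\to V$ such that $s(a^*\kappa)=a\,s(\kappa)$.

The slope is the tropicalization of units. Indeed, let $F$ be a non-vanishing leafwise holomorphic function with argument $g$. By the Cauchy--Riemann equations $\int\log|F|\,dm$ is affine in $y_\infty$, with linear part $-2\pi\Tr(s(g)y_\infty)$.

We call a lift \emph{exact} if it is ergodic, $s$ is injective, and the range of $s$ contains $1$. The lift $\cC_K$ is exact, since $H^1(G,\Z)=K$ and $s$ is the inclusion.

\subsection{The universal property}

\begin{theorem}\label{universal}
Let $\cC(Z)$ be ergodic.
\begin{enumerate}
\item[(i)] There is a morphism $h:Z\to G$ if and only if there is an additive map $K\ni r\mapsto\kappa_r\in H^1(Z,\Z)$ such that $a^*\kappa_r=\kappa_{ar}$ and $s(\kappa_r)=r$. The morphism is then unique and surjective.
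\item[(ii)] The lift $\cC_K$ is the final object of the category of exact lifts.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Given $h$, take for $\kappa_r$ the class of $\psi(rh)$. For the converse, note that $Z$ is connected, by ergodicity and full support.

We claim that $\kappa_r$ contains a unique $g$ with $g(2\zeta)=g(\zeta)^2$. Any representative $g_0$ satisfies $g_0(2\zeta)=g_0(\zeta)^2e(k(\zeta))$ with $k$ continuous, and
\[
g(\zeta)=g_0(\zeta)\,e\Big(\sum_{n\geq0}2^{-n-1}k(2^n\zeta)\Big)
\]
is a solution. The ratio of two solutions is $e(k)$, where $k(2\zeta)-2k(\zeta)$ is a constant integer. Adding this integer to $k$ we may assume $k(2\zeta)=2k(\zeta)$, and then $k=0$ because it is bounded.

Call this solution $g_r$. Uniqueness gives $g_{r+r'}=g_rg_{r'}$ and $g_r(a\zeta)=g_{ar}(\zeta)$. Hence $\psi(rh(\zeta))=g_r(\zeta)$ defines a continuous map $h:Z\to G$ which commutes with $K^\times$.

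The cocycle $c$ of $g_r$ satisfies $c(v,\zeta)=2^{-n}c(2^nv,2^n\zeta)$. By the mean ergodic theorem $N^{-1}c(Nv,\cdot)$ converges in $L^2$. The limit is invariant under $V$, since
\[
c(Nv,\zeta+w)-c(Nv,\zeta)=c(w,\zeta+Nv)-c(w,\zeta)
\]
is bounded in $N$. It is therefore the constant $\Tr(rv)$. As $2$ preserves $m$,
\[
\|c(v,\cdot)-\Tr(rv)\|_2=\|2^{-n}c(2^nv,\cdot)-\Tr(rv)\|_2\to0 .
\]
So $c(v,\zeta)=\Tr(rv)$ everywhere, which means that $h(\zeta+v)=h(\zeta)+v$.

The range of $h$ is closed and invariant under $V$, hence equal to $G$. The difference of two morphisms is invariant under $V$, hence constant. This constant is fixed by $2$, hence zero.

(ii) For an exact lift the range of $s$ contains $K$, and $\kappa_r=s^{-1}(r)$ satisfies the conditions of (i).
\end{proof}

\subsection{The action of the ideles}

Let $\Sigma\subset K^\times$ be a subgroup which is discrete and cocompact in $V^\times$. Such subgroups exist since $K^\times$ is dense in $V^\times$. We let $\Sigma$ act diagonally on $G\times V^\times$ and put
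\begin{equation}\label{zsigma}
Z_\Sigma=(G\times V^\times)/\Sigma,\qquad (x,t)+v=(x+tv,t),\qquad a(x,t)=(ax,t),
\end{equation}
with the measure given by the Haar measures.

\begin{theorem}\label{ideles}\
\begin{enumerate}
\item[(i)] Let $u$ be an idele. The continuous $K^\times$-equivariant self-maps of $G\times\A$ above $y\mapsto uy$ are the maps $(x,y)\mapsto(rx+ty,uy)$ with $r\in K$ and $t\in\A$. Such a map is holomorphic on the leaves if and only if $t_\infty=0$ and $r=u_\infty$. Thus $u$ lifts holomorphically to $\cC_K$ if and only if $u_\infty\in K^\times$.
\item[(ii)] The action of the whole idele group lifts to a continuous action on $Z_\Sigma\times\A$, which commutes with $K^\times$ and is holomorphic on the leaves.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $y_0\in\A$ which has no zero component and is not an idele. Then $\A y_0$ has measure zero, so we can choose $x_0\notin K+\A y_0$. The characters of $G\times\A$ are the $\psi(rx+ty)$ with $(r,t)\in K\times\A$. Such a character is trivial on $K(x_0,y_0)$ only if $rx_0+ty_0\in K$, which forces $r=0$ and then $t=0$. Hence the subgroup $K(x_0,y_0)$ is dense.

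A continuous equivariant map $F:G\times\A\to G$ vanishes at $0$ and is $K$-linear on this subgroup. So it is $K$-linear everywhere, and $\psi\circ F=\psi(rx+ty)$ for some $(r,t)$. By $K$-linearity $F(x,y)=rx+ty$. The induced map on the leaves is $v+iw\mapsto rv+t_\infty w+iu_\infty w$, which is complex linear exactly in the stated case.

(ii) The maps $\Phi_\lambda(x,t)=(x,t/\lambda)$, $\lambda\in V^\times$, commute with $K^\times$ and satisfy $\Phi_\lambda(\zeta+v)=\Phi_\lambda(\zeta)+\lambda v$. The map $(\zeta,y)\mapsto(\Phi_{u_\infty}\zeta,uy)$ therefore acts on the leaves as multiplication by $u_\infty$.
\end{proof}

\begin{remark}
The lift $\cC(Z_\Sigma)$ is a family, over the compact group $V^\times/\Sigma$, of copies of $\cC_K$ with complex coordinate $x_\infty+ity_\infty$. For $K=\Q$ these are the complex structures which occur in the Witt construction of \cite[Sect.~7.1]{CC}. For $\Sigma=\pm p^\Z$ the fiber $Z_\Sigma$ is the periodic orbit $\Gamma(p)$ of \cite[Sect.~5.3]{CC}.
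\end{remark}

\section{Lines over a product of two flows}\label{sec:lines}

In this section $Z_1$ and $Z_2$ are compact metrizable spaces with continuous flows and ergodic invariant probability measures $m_1$ and $m_2$. The group $\R^2$ acts on $\Omega=Z_1\times Z_2$ and preserves $m=m_1\otimes m_2$. We show that a family of lines which depends equivariantly on $\omega\in\Omega$ has only countably many slopes (Theorem~\ref{lines}). We exclude first the singular continuous distributions of slopes, and then the absolutely continuous ones.

A pair $(\lambda,c)\in\R_+^*\times\R$ stands for the line $s_2=\lambda s_1+c$.

\begin{definition}
A \emph{line system} is a measurable family of locally finite sets $\cL_\omega\subset\R_+^*\times\R$ such that
\[
\cL_{\omega+(s_1,s_2)}=\{(\lambda,c+\lambda s_1-s_2)\mid(\lambda,c)\in\cL_\omega\},
\]
and whose mean counting measure is locally finite. This mean is of the form $\mu\otimes dc$, and $\mu$ is the \emph{slope measure}.
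\end{definition}

\subsection{Joinings}

On each $L^2(Z_j)$ we put $U_sA(\zeta)=A(\zeta+s)$ and write $U_s=\int e(\beta s)\,dP(\beta)$. We let $\sigma_A$ be the spectral measure of $A$. Inner products are linear in the first variable.

A \emph{$\lambda$-joining} is a probability measure $\rho$ on $\Omega$, with marginals $m_1$ and $m_2$, which is invariant under the flow $\omega\mapsto\omega+(s,\lambda s)$. It defines a contraction $J:L^2(Z_2)\to L^2(Z_1)$ by $\langle A,JB\rangle=\int A\otimes\bar B\,d\rho$, and one has $JP(E)=P(\lambda E)J$. The complex measure $\tau(E)=\langle A,JP(E)B\rangle$ satisfies
\begin{equation}\label{tau}
|\tau|(E)^2\leq\sigma_A(\lambda E)\,\sigma_B(E),\qquad
\int A(\zeta_1)\bar B(\zeta_2-c)\,d\rho=\int e(\beta c)\,d\tau(\beta).
\end{equation}

\begin{lemma}\label{palm}
Let $\cL$ be a line system. There is a measurable family of probability measures $\rho_\lambda$ on $\Omega$ such that, for $F\geq0$,
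\begin{equation}\label{campbell}
\int\sum_{(\lambda,c)\in\cL_\omega}F(\omega,\lambda,c)\,dm(\omega)=\iiint F(\omega-(0,c),\lambda,c)\,d\rho_\lambda(\omega)\,dc\,d\mu(\lambda).
\end{equation}
For $\mu$-almost every $\lambda$, the measure $\rho_\lambda$ is a $\lambda$-joining and is carried by an $m$-null set $\Omega_0$.
\end{lemma}

\begin{proof}
Take the image of $dm(\omega)$ times the counting measure of $\cL_\omega$ under $(\omega,\lambda,c)\mapsto(\omega+(0,c),\lambda,c)$. Invariance of $m$ under the translations $(0,s)$ shows that this image is the product of a measure on $\Omega\times\R_+^*$ by $dc$. Disintegrating over $\lambda$ gives \eqref{campbell}. Invariance of $m$ under the translations $(s,0)$ shows that $\rho_\lambda$ is invariant under $(s,\lambda s)$.

The set of $\omega$ whose coordinates are generic for $m_1$ and $m_2$ is invariant and conull. By \eqref{campbell} it carries $\rho_\lambda$. Averaging continuous functions of one coordinate along the flow then shows that the marginals of $\rho_\lambda$ are $m_1$ and $m_2$.

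Finally, $\rho_\lambda$ is carried by the set $\Omega_0$ of those $\omega$ for which a line of $\cL_\omega$ passes through the origin. This set is $m$-null because $\{c=0\}$ is null for $\mu\otimes dc$.
\end{proof}

We denote by $J_\lambda$ and $\tau_\lambda$ the operator and the measure attached to $\rho_\lambda$.

\subsection{A quadratic estimate}

For a Schwartz function $k$ put $\hat k(\beta)=\int k(c)e(\beta c)\,dc$. For a relatively compact interval $I\subset\R_+^*$ put
\[
u_{I,k}(\omega)=\sum_{(\lambda,c)\in\cL_\omega,\ \lambda\in I}k(c).
\]
This function is integrable. We say that $\cL$ is \emph{separated} if, for some $\varepsilon>0$, the intercepts of distinct parallel lines always differ by at least $\varepsilon$. We fix even smooth functions $\vartheta_1,\vartheta_2$ with values in $[0,1]$. The first one equals $1$ on $[-4,4]$ and is supported in $[-8,8]$. The second one equals $1$ for $1\leq|t|\leq4$ and is supported in $\frac12\leq|t|\leq8$.

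\begin{lemma}\label{quadratic}
Assume that $\hat k$ is supported in a band $R\leq|\beta|\leq4R$, with $R>0$.
\begin{enumerate}
\item[(i)] If $\cL$ is separated, then $u_{I,k}\in L^2(\Omega)$.
\item[(ii)] If $\cL$ has no parallel lines, then $\|u_{I,k}\|_2^2\leq C\mu(I)\|k\|_2^2$, with an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $I$ into intervals $I_j$ of equal length $\delta$, choose $\lambda_j\in I_j$, and put $u_j=u_{I_j,k}$. Define an even Schwartz function $\kappa_j$ on $\R^2$ by
\[
\int\kappa_j(s)\,e(\alpha s_1-\beta s_2)\,ds=\vartheta_1\Big(\frac{\alpha-\lambda_j\beta}{\delta R}\Big)\,\vartheta_2\Big(\frac\beta R\Big).
\]
Its $L^1$ norm is an absolute constant. For $\lambda\in I_j$ the function $s\mapsto k(c+\lambda s_1-s_2)$ only involves frequencies with $\alpha=\lambda\beta$ and $R\leq|\beta|\leq4R$, where the multiplier equals $1$. Hence $\int\kappa_j(s)u_j(\omega+s)\,ds=u_j(\omega)$.

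Let $F$ be a bounded function on $\Omega$, and $F_j=\int\kappa_j(s)F(\cdot+s)\,ds$. Then
\[
\int Fu_j\,dm=\int F_ju_j\,dm,\qquad \|F_j\|_\infty\leq C\|F\|_\infty,\qquad\sum_j\|F_j\|_2^2\leq C\|F\|_2^2 .
\]
The last inequality holds because the $j$-th multiplier is supported in $|\alpha/\beta-\lambda_j|\leq16\delta$, and these sets have bounded overlap.

Fix $S>0$. Let $v_j$ be the sum of $k(c)$ over the lines with $\lambda\in I_j$ and $|c|\leq S$ if all these lines have the same slope, and $v_j=0$ otherwise. For each $\omega$ only finitely many lines have $\lambda\in I$ and $|c|\leq S$. Dominated convergence therefore gives
\[
\limsup_{\delta\to0}\sum_j\|u_j-v_j\|_1\leq\mu(I)\int_{|c|>S}|k(c)|\,dc .
\]
Moreover
\[
\sum_j\|v_j\|_2^2\leq Q:=\int\sum_{\lambda\in I}\Big(\sum_{c\,:\,(\lambda,c)\in\cL_\omega}|k(c)|\Big)^2dm(\omega).
\]
We apply the Cauchy--Schwarz inequality to $\sum_j\int F_jv_j\,dm$, and let first $\delta\to0$ and then $S\to\infty$. This gives $|\int Fu_{I,k}\,dm|^2\leq CQ\|F\|_2^2$ for every bounded $F$. In case (i) the inner sum in $Q$ is uniformly bounded, so $Q<\infty$. In case (ii) one has $Q=\mu(I)\|k\|_2^2$.
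\end{proof}

Assume that $\mu$ has compact support, and let $A\in L^2(Z_1)$, $B\in L^2(Z_2)$. We use two measures in the variables $(\lambda,\beta)\in\R_+^*\times\R^\times$. The first one is
\[
dM_{A,B}(\lambda,\beta)=d\tau_\lambda(\beta)\,d\mu(\lambda).
\]
The second one, $\pi_{A,B}$, is the image under $(\alpha,\beta)\mapsto(\alpha/\beta,\beta)$ of the restriction of $\sigma_A\otimes\sigma_B$ to $\alpha\beta>0$.

\begin{lemma}\label{cross}
Let $\cL$ be separated and $k$ as in Lemma~\ref{quadratic}. For every Borel set $E\subset I\times\R^\times$,
\[
\Big|\int_E\hat k(\beta)\,dM_{A,B}\Big|^2\leq\|u_{I,k}\|_2^2\;\pi_{A,B}(E).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $A$ and $B$ are bounded. Put $F=A\otimes\bar B$. By \eqref{campbell} and \eqref{tau},
\[
\int F(\omega+s)\,u_{I,k}(\omega)\,dm=\int_{\lambda\in I}e(\lambda\beta s_1-\beta s_2)\,\hat k(\beta)\,dM_{A,B}.
\]
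Write the translations of $L^2(\Omega)$ as $\int e(\alpha s_1-\beta s_2)\,d\Pi(\alpha,\beta)$. The formula shows that the measure $\langle\Pi(\cdot)F,\bar u_{I,k}\rangle$ is the image of $1_I\hat k\,M_{A,B}$ under the injective map $(\lambda,\beta)\mapsto(\lambda\beta,\beta)$. The spectral measure of $F$ is $\sigma_A\otimes\sigma_B$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{Singular continuous slopes}

The next lemma is a form of the key step in Host's theorem on pairwise independent joinings \cite{Ho}; see also \cite[Sect.~4]{Ry}. We include a proof. It uses Mackey's theorem \cite{Ma}: a standard Borel group with a non-zero quasi-invariant $\sigma$-finite measure has a second countable locally compact group topology which generates its Borel structure, and the measure is equivalent to Haar measure.

\begin{lemma}[Host]\label{host}
Let $M$ be a finite positive measure on the plane $x=y+r$ in $\R^3$. Assume that the law of each pair of coordinates is absolutely continuous with respect to some product measure. Then the law of $r$ has no singular continuous part.
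\end{lemma}

\begin{proof}
Suppose the contrary. Restricting $M$, we may assume that the law $\nu$ of $r$ is non-zero and singular continuous. The law of each pair is absolutely continuous with respect to the product of its marginals. Let $\sigma$ be the law of $x$, and write $\gamma+h$ for the translate of a measure $\gamma$ by $h$.

For $y$ in a set $Y$ of full measure, the conditional law $\nu_y$ of $r$ satisfies $\nu_y\ll\nu$ and $\nu_y+y\ll\sigma$. The triples $(y,\nu_y,\nu_y+y)$ lie in the separable space $\R\times L^1(\nu)\times L^1(\sigma)$. Choose countably many $y\in Y$ whose triples are dense among them, and let $\Delta$ be the group they generate.

For each $y\in Y$ there are then $y_n\in\Delta$ such that $y_n\to y$ and $\nu_y+y_n\to\nu_y+y$ in norm. The measures $\gamma$ for which $\gamma+y_n\to\gamma+y$ form a closed linear space. It is stable under translations and under multiplication by continuous functions with compact support. Consequently
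\begin{equation}\label{limit}
\|(\gamma+y_n)-(\gamma+y)\|\to0\quad\text{for every finite }\gamma\ll\sum_{h\in\Delta}(\nu_y+h).
\end{equation}

Let $\bar\nu$ be a finite measure equivalent to $\sum_{h\in\Delta}(\nu+h)$. It is singular continuous. Let $\varpi$ be a $\Delta$-invariant real Borel function which generates the $\Delta$-invariant Borel sets modulo $\bar\nu$. Apply \eqref{limit} to the restrictions of $\nu_y$ to invariant sets. This shows that $\varpi(x)=\varpi(r)$ almost everywhere for $M$. The law of $(x,r)$ is absolutely continuous with respect to $\sigma\otimes\nu$, so some level set $W$ of $\varpi$ has $\nu(W)>0$. The group $\Delta$ is ergodic for $\gamma=\bar\nu|_W$.

Let $H$ be the Borel group of translations which preserve the class of $\gamma$. If $\nu_y(W)>0$, then by ergodicity \eqref{limit} applies to $\gamma$. So $\gamma\pm y$ is the limit of $\gamma\pm y_n$, and $y\in H$. Therefore $r\in x+H$ almost everywhere on $\{r\in W\}$. The conditional law of $r$ given $x$ is absolutely continuous with respect to $\nu$, so some coset of $H$ has positive $\gamma$-measure.

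It follows that $H$ carries a singular continuous quasi-invariant measure. By Mackey's theorem $H$ is locally compact. Its inclusion in $\R$ is a Borel homomorphism, hence continuous. Thus $H$ has no non-trivial compact subgroup, and by the structure theory of locally compact abelian groups it is either countable or equal to $\R$. In neither case is its Haar measure singular continuous.
\end{proof}

\begin{proposition}\label{singular}
The slope measure of a line system has no singular continuous part.
\end{proposition}

\begin{proof}
Suppose the contrary. Keeping only the slopes in a suitable Borel set, we may assume that $\mu$ is non-zero, singular continuous and compactly supported. Keep next the lines $(\lambda,c)$ for which there is no line $(\lambda,c')$ with $c<c'<c+\varepsilon$. For small $\varepsilon$ this is a separated line system whose slope measure has the same three properties. So we may assume that $\cL$ is separated.

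Consider the positive measure $|M_{A,B}|$ and put $\alpha=\lambda\beta$. By Lemma~\ref{cross} the law of $(\alpha,\beta)$ is absolutely continuous with respect to $\sigma_A\otimes\sigma_B$. By \eqref{tau} the laws of $(\lambda,\alpha)$ and $(\lambda,\beta)$ are absolutely continuous with respect to $\mu\otimes\sigma_A$ and $\mu\otimes\sigma_B$. Lemma~\ref{host}, applied to $\log|\alpha|$, $\log|\beta|$ and $\log\lambda$, gives $M_{A,B}=0$.

Let $A$ and $B$ run through countable dense sets. For almost every $\lambda$ all the measures $\tau_\lambda$ are then carried by $\{0\}$. By ergodicity $P(\{0\})$ is the projection on the constants, so $\rho_\lambda=m$. This contradicts Lemma~\ref{palm}.
\end{proof}

\subsection{Absolutely continuous slopes}

Let $H_j\subset L^2(Z_j)$ be the absolutely continuous spectral subspace. Choose a Lebesgue null set $E_0\subset\R^\times$ such that $P(E_0)$ is the projection of $L^2(Z_2)$ on $(\C\oplus H_2)^\perp$. We call $\lambda$ \emph{regular} if $\lambda E_0$ is null for the maximal spectral type of $Z_1$. By Fubini's theorem Lebesgue almost every $\lambda$ is regular.

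For regular $\lambda$, every $\lambda$-joining satisfies $JP(E_0)=P(\lambda E_0)J=0$. By \eqref{tau} and the Riemann--Lebesgue lemma, its translates by $(0,c)$ then converge weakly to $m$ as $|c|\to\infty$.

The following lemma says that a non-trivial joining cannot become small at low frequencies.

\begin{lemma}\label{low}
Let $\lambda$ be regular and let $\rho$ be a $\lambda$-joining. Assume that
\[
\|JB\|^2\leq C\int|\beta|\,d\sigma_B(\beta)\qquad\forall B\in H_2 .
\]
Then $\rho=m$.
\end{lemma}

\begin{proof}
By regularity the inequality holds for all $B$ orthogonal to the constants. Let $k$ be a Schwartz function with $\hat k(0)=0$, and put $C_k=\sup_\beta(C|\beta|)^{1/2}|\hat k(\beta)|$. For all square integrable $A'$ and $B'$ we obtain
\begin{equation}\label{lowbound}
\Big|\int k(c)\langle A',JU_cB'\rangle\,dc\Big|\leq C_k\|A'\|\,\|B'\| .
\end{equation}
Let $\rho=\int\rho^t\,dt$ be the ergodic decomposition of $\rho$. Almost every $\rho^t$ is a $\lambda$-joining, with operator $J^t$. Put
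\[
\Gamma(c)=\int|\langle A,J^tU_cB\rangle|^2\,dt .
\]

Take $A$ and $B$ bounded, and apply \eqref{lowbound} to $A'=A\cdot\overline{U_sA}$ and $B'=B\cdot\overline{U_{\lambda s}B}$. With $F_c=A\otimes\overline{U_cB}$ one has
\[
\langle A',JU_cB'\rangle=\int F_c(\omega)\,\overline{F_c(\omega+(s,\lambda s))}\,d\rho(\omega).
\]
By the mean ergodic theorem the averages of this expression over $s\in[0,S]$ tend to $\Gamma(c)$. The averages of $\|A'\|^2$ and $\|B'\|^2$ tend to $\|A\|^4$ and $\|B\|^4$. Hence
\[
\Big|\int k(c)\Gamma(c)\,dc\Big|\leq C_k\|A\|^2\|B\|^2,
\]
and by continuity this holds for all square integrable $A$ and $B$.

Now let $B\in H_2$ have its spectrum in an interval of length $\varepsilon$. Then $\Gamma$ is bounded, tends to $0$ at infinity, and has its Fourier transform supported in $[-\varepsilon,\varepsilon]$. Take $\hat k(\beta)=\vartheta_1(\beta/\varepsilon)-\vartheta_1(\beta/\varepsilon')$ with $\varepsilon'<\varepsilon$. Then $C_k^2\leq8C\varepsilon$, and $\int k\Gamma\to\Gamma(0)$ as $\varepsilon'\to0$. Therefore
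\[
|\langle A,JB\rangle|^2\leq\Gamma(0)\leq(8C\varepsilon)^{1/2}\|A\|^2\|B\|^2 .
\]
The operator $J$ maps vectors with disjoint spectra to orthogonal vectors, so the same bound holds for every $B\in H_2$. Letting $\varepsilon\to0$ gives $JH_2=0$, and so $\rho=m$.
\end{proof}

\begin{proposition}\label{continuous}
The slope measure of a line system has no absolutely continuous part.
\end{proposition}

\begin{proof}
Suppose the contrary. As before we may assume that $\mu$ is non-zero, absolutely continuous and compactly supported.

We first remove the parallel lines. Apply Birkhoff's theorem to the measures $\rho_\lambda$ and use \eqref{campbell}. For almost every $\omega$ and every $(\lambda,c)\in\cL_\omega$, the slope $\lambda$ is regular and the measures
\[
\frac1S\int_0^S\delta_{\omega+(s,\lambda s+c)}\,ds
\]
converge weakly to a $\lambda$-joining. This joining is carried by $\Omega_0$, so it differs from $m$. It does not change when $\omega$ and the line are translated together. The joinings of two parallel lines are translates of each other by $(0,c-c')$.

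Fix a metric for the weak topology, and keep the lines whose joining is at distance more than $\delta$ from $m$. For small $\delta$ this is a non-zero line system. Since the translates of a joining converge to $m$, each of its classes of parallel lines is bounded, hence finite. Keeping the highest line of each class, we may assume that $\cL$ has no parallel lines. Its slope measure is $g(\lambda)\,d\lambda\neq0$.

Let $Y\subset\R^\times$ be a compact interval in the interior of a band $R\leq|\beta|\leq4R$. Choose $\hat k$ supported in this band, equal to $1$ on $Y$, with $\|k\|_2^2\leq2|Y|$. Lemmas~\ref{quadratic} and \ref{cross} give
\[
|M_{A,B}(I\times Y)|^2\leq2C\,\mu(I)\,|Y|\;\pi_{A,B}(I\times Y).
\]
Take $A\in H_1$ and $B\in H_2$, and denote densities by a prime. The densities of $M_{A,B}$ and $\pi_{A,B}$ are $g(\lambda)\tau'_\lambda(\beta)$ and $|\beta|\sigma_A'(\lambda\beta)\sigma_B'(\beta)$. Lebesgue's differentiation theorem gives, for almost every $(\lambda,\beta)$,
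\begin{equation}\label{pointwise}
g(\lambda)\,|\tau'_\lambda(\beta)|^2\leq2C\,|\beta|\,\sigma_A'(\lambda\beta)\,\sigma_B'(\beta).
\end{equation}

Fix a regular $\lambda$ with $g(\lambda)>0$, for which $\rho_\lambda$ is a joining different from $m$, and for which \eqref{pointwise} holds almost everywhere in $\beta$ for a countable dense set of pairs $(A,B)$. The three densities depend continuously in $L^1$ on $(A,B)$, so \eqref{pointwise} holds for all pairs.

We may thus take $A=J_\lambda B\in H_1$. Then $\tau_\lambda(E)=\sigma_A(\lambda E)$, that is, $\tau'_\lambda(\beta)=\lambda\sigma'_A(\lambda\beta)$. Now \eqref{pointwise} gives $\tau'_\lambda(\beta)\leq2C|\beta|\sigma_B'(\beta)/(\lambda g(\lambda))$. Integrating,
\[
\|J_\lambda B\|^2\leq\frac{2C}{\lambda g(\lambda)}\int|\beta|\,d\sigma_B(\beta)\qquad\forall B\in H_2 .
\]
By Lemma~\ref{low} we get $\rho_\lambda=m$, a contradiction.
\end{proof}

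\begin{theorem}\label{lines}
The slope measure of a line system is carried by the countable set of ratios $\alpha/\beta$, where $\alpha$ and $\beta$ are non-zero eigenvalues of the flows on $Z_1$ and $Z_2$.
\end{theorem}

\begin{proof}
By Propositions~\ref{singular} and \ref{continuous}, $\mu$ is purely atomic. Let $\lambda$ be an atom. The number of lines $(\lambda,c)\in\cL_\omega$ with $0\leq c\leq\varepsilon$ is invariant under $\omega\mapsto\omega+(s,\lambda s)$. It is an integer with mean $\varepsilon\mu(\{\lambda\})$, so it is not constant for small $\varepsilon$. This flow on $(\Omega,m)$ is thus a non-ergodic product of two ergodic flows. These must have a common non-zero eigenvalue $\alpha=\lambda\beta$.
\end{proof}

\section{The Frobenius divisors on the square of the lift}\label{sec:frob}

From now on $K=\Q$. As in \cite[Sect.~5.4]{CC} we divide by $\hat\Z^\times$ and work above the classical orbit, where $\cC(Z)$ is $Z\times\R_+^*$. Its square is $\Omega\times(\R_+^*)^2$, with $\Omega=Z\times Z$ carrying the product measure $m$. The leaf through $\omega$ is parametrized by $\H^2$, through $x+iy\mapsto(\omega+x,y)$.

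\subsection{Divisors and their tropicalization}

\begin{definition}
An \emph{effective divisor} on the square is a measurable family $(D_\omega)$ of effective divisors on $\H^2$, defined on an invariant conull set, such that $D_{\omega+s}=D_\omega-s$ for $s\in\R^2$ and the mean current
\[
\int[D_\omega]\,dm(\omega)=\frac i2\sum_{j,k}T_{jk}\,dz_j\wedge d\bar z_k
\]
has locally finite mass. A \emph{divisor} is a difference of two effective ones. The $T_{jk}$ do not depend on $x$, and the \emph{tropicalization} of $D$ is the matrix $(\mathrm{Re}\,T_{jk})$ of measures on $(\R_+^*)^2$.
\end{definition}

If the mean current is $2i\ddb\varphi(y)$, the tropicalization is the Hessian of $\varphi$. For the divisor of a leafwise holomorphic function $F$, the Poincar\'e--Lelong formula gives $\varphi=\frac1{2\pi}\int\log|F|\,dm$. So this is the tropicalization of \cite[Sect.~4]{CC} in two variables.

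The correspondence $\Psi_\lambda$ is the tropical divisor of $(y_2-\lambda y_1)_+$, carried by the ray $y_2=\lambda y_1$. For a Radon measure $\mu$ on $\R_+^*$ we put
\[
D(\mu)=\int\mathrm{Hess}\,(y_2-\lambda y_1)_+\,d\mu(\lambda),\qquad D(f)=D(f\,d^*\lambda).
\]
The measure $\mu$ is determined by $D(\mu)$. A \emph{lift} of $D(\mu)$ is a divisor with this tropicalization. We shall use, for a holomorphic submersion $h$, the identity
\begin{equation}\label{slices}
\int_\R[h=t]\,dt=i\ddb|\mathrm{Im}\,h|=2i\ddb(\mathrm{Im}\,h)_+ ,
\end{equation}
which is the pull-back of the case $h(z)=z$.

\subsection{Existence of a lift}

\begin{theorem}\label{signed}
For every real $f\in C_c^\infty(\R_+^*)$, the divisor $D(f)$ has a lift on the square of $\cC_\Q$.
\end{theorem}

\begin{proof}
The function $\varphi(y)=\int(y_2-\lambda y_1)_+f(\lambda)\,d^*\lambda$ is smooth on the half-plane $y_2>0$. It is homogeneous of degree one and vanishes when $y_1/y_2$ is large. Let $N$ run through $2^\Z$, and choose $\vartheta\in C_c^\infty(\R_+^*)$ with $\sum_N\vartheta(y_2/N)=1$. Choose $b\in C_c^\infty(\R^2)$ equal to $\vartheta(y_2)\varphi(y)$ for $y_1\geq0$. On $(\R_+^*)^2$ we have the locally finite sum
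\begin{equation}\label{dyadic}
\varphi(y)=\sum_NN\,b(y/N).
\end{equation}

The function $B(w,t)=b(-\frac1{2\pi}\log|w|,t)$ is smooth with compact support on $\C\times\R=\R^3$. Let $\mathcal RB(u,c)$ be its integral over the plane $u\cdot p=c$, for $u\in S^2$. Radon's inversion formula \cite{He} reads
\[
B(p)=-\frac1{8\pi^2}\int_{S^2}(\partial_c^2\mathcal RB)(u,u\cdot p)\,du .
\]
Since $g(t)=\frac12\int|t-c|\,g''(c)\,dc$ for $g\in C_c^\infty(\R)$, it follows that
\[
B=B^+-B^-,\qquad B^\pm(p)=\int|u\cdot p-c|\,dn^\pm(u,c).
\]
Here $n^\pm$ are positive measures on $\Theta=S^2\times\R$ with bounded density and compact support. In particular $B^\pm$ has bounded second derivatives. We put
\[
b^\pm(y)=\int_0^1B^\pm\big(e(t)e^{-2\pi y_1},y_2\big)\,dt,
\]
so that $b=b^+-b^-$.

Next we discretize. Let $\nu$ be a finite measure on $\Theta$. One can attach to each $x_2\in G$ a finite union of sets of points $(s,\theta)\in\R\times\Theta$, with mean counting measure $ds\otimes\nu$, in such a way that replacing $x_2$ by $x_2+s_2$ replaces $s$ by $s-s_2$. If $\nu$ has mass at most $1$, choose a Borel map $\phi$ from a Borel subset of $\hat\Z\subset G$ to $\Theta$ which sends Haar measure to $\nu$. Then record $(s,\phi(x_2+s))$ whenever $x_2+s$ lies in that subset. In general, write $\nu$ as a finite sum of such measures.

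Write $u=(u',u_3)\in\C\times\R$ and apply this to $\nu=2|u_3|\,n^\pm$. For $\omega=(x_1,x_2)\in G^2$ and $\theta=(u,c)$ put
\[
h_{N,\theta}(z)=u_3z_2+iN\big(\bar u'\,\psi(x_1/N)\,e(z_1/N)-c\big),\qquad
D^\pm_{N,\omega}=\sum_{(s,\theta)}[h_{N,\theta}=u_3s].
\]
This family is equivariant under $\R^2$. One has $\mathrm{Im}\,h_{N,\theta}=N(u\cdot p-c)$ with $p=(\psi(x_1/N)e(z_1/N),\,y_2/N)$. Average first over $x_2$, using \eqref{slices}, and then over $x_1$. The mean current of $D^\pm_N$ is found to be $2i\ddb\big(Nb^\pm(y/N)\big)$.

It remains to sum over $N$. On $(\R_+^*)^2$ the function $b^\pm(y)-y_2\int|u_3|\,dn^\pm$ is bounded. So for $N\leq1$ the function $Nb^\pm(y/N)$ is linear up to $O(N)$. For $N>1$ it is affine up to $O(1/N)$ on compact sets, by Taylor's formula at the origin. After subtracting these affine functions, the series $\sum_NNb^\pm(y/N)$ converges locally uniformly. The sum of the mean currents therefore has locally finite mass.

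Thus $D^\pm_\omega=\sum_ND^\pm_{N,\omega}$ has locally finite area for almost every $\omega$. By Lelong's lower bound for the area of a curve in a ball, the sum is then locally finite. So $D^+$ and $D^-$ are effective divisors, and by \eqref{dyadic} the mean current of $D^+-D^-$ is $2i\ddb\varphi$.
\end{proof}

\subsection{Effective lifts}

The curves used in Theorem~\ref{signed} are not Frobenius graphs. An effective lift has no such freedom. For $\lambda>0$ and $c\in\R$, let $L_{\lambda,c}\subset\H^2$ be the curve $z_2=\lambda z_1+c$.

\begin{lemma}\label{ruled}
Let $\mu\geq0$. The effective lifts of $D(\mu)$ are exactly the line systems with multiplicities whose slope measure, counted with multiplicities, is $\mu$, the pair $(\lambda,c)$ standing for $L_{\lambda,c}$.
\end{lemma}

\begin{proof}
By \eqref{slices} such a system lifts $D(\mu)$. Conversely, let $D$ be an effective lift, with mean current $T$, and put $\varsigma=y_2\,dz_1-y_1\,dz_2$. The measure $T\wedge i\varsigma\wedge\bar\varsigma$ is a constant multiple of $\sum y_jy_k\,\mathrm{Re}\,T_{jk}$. It vanishes, since the Hessian of $(y_2-\lambda y_1)_+$ annihilates the vector $y$.

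By positivity, $\varsigma$ vanishes on the regular part of $D_\omega$ for almost every $\omega$. There $dz_1\ne0$, and the holomorphic function $dz_2/dz_1=y_2/y_1$ is real. So it is locally a constant $\lambda>0$, and $z_2-\lambda z_1$ is locally a real constant. Every component of $D_\omega$ is thus a curve $L_{\lambda,c}$. The mean number of components with $(\lambda,c)$ in a compact set is finite, because $T$ has locally finite mass. We obtain a line system, and by \eqref{slices} its slope measure is $\mu$.
\end{proof}

Let $\mathcal E(Z)$ be the group of eigenvalues of the flow on the fiber of an ergodic lift. It is a countable $\Q$-vector space, since composing an eigenfunction with $a\in\Q^\times$ multiplies its eigenvalue by $a$. One has $\mathcal E(G)=\Q$.

\begin{theorem}\label{effective}
Let $\cC(Z)$ be an ergodic lift and $\mu$ a positive Radon measure on $\R_+^*$.
\begin{enumerate}
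\item[(i)] The divisor $D(\mu)$ has an effective lift if and only if $\mu$ is carried by the ratios of non-zero elements of $\mathcal E(Z)$. For $\cC_\Q$ this means that $\mu$ is carried by $\Q_+^*$.
\item[(ii)] No non-zero $D(f)$ has a lift all of whose components are curves $L_{\lambda,c}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Forgetting multiplicities does not change the null sets of the slope measure. So the condition is necessary by Lemma~\ref{ruled} and Theorem~\ref{lines}.

Conversely, let $\lambda=\alpha/\beta$ with $\alpha,\beta\in\mathcal E(Z)$ positive, and let $r\in2^\Z$. Choose eigenfunctions $g_1,g_2$ of modulus one with eigenvalues $r\alpha$ and $r\beta$, which satisfy their equations everywhere on an invariant conull set. The equation
\[
g_2(\zeta_2)\,\overline{g_1(\zeta_1)}\;e\big(r\beta(z_2-\lambda z_1)\big)=1
\]
defines a line system with slope measure $r\beta\,\delta_\lambda$. By binary expansion, $\mu(\{\lambda\})$ is a sum of such numbers $r\beta$. Adding these systems over all the atoms of $\mu$ gives an effective lift.

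(ii) The positive and negative parts of such a lift are line systems with multiplicities. By Theorem~\ref{lines}, $f\,d^*\lambda$ would be a difference of two atomic measures.
\end{proof}

\begin{remark}
Suppose that the Frobenius flow lifts to an ergodic $\cC(Z)$, by measure preserving automorphisms $\Phi_\lambda$ of $Z$ with $\Phi_\lambda(\zeta+v)=\Phi_\lambda(\zeta)+\lambda v$. Then the countable group $\mathcal E(Z)$ is stable under every $\lambda>0$, so it is zero. On such a lift no non-zero $D(\mu)$ has an effective lift.
\end{remark}

The last result shows that ergodicity cannot be dropped from Theorem~\ref{effective}.

\begin{theorem}\label{hull}
Let $p$ be a prime and $\Sigma=\pm p^\Z$. On the square of $\cC(Z_\Sigma)$, the divisor $D(f)$ has an effective lift for every locally integrable $f\geq0$. Hence, for every real locally integrable $f$, it has a lift made of curves $L_{\lambda,c}$.
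\end{theorem}

\begin{proof}
Represent the points of $Z_\Sigma$ in \eqref{zsigma} by pairs $(x,t)\in G\times[1,p)$, so that the measure is $dx\,d^*t/\log p$. Fix $t_1,t_2$ and put $\lambda_n=p^nt_1/t_2$ for $n\in\Z$. For $r\in2^\Z$ the equation
\[
\psi\big(r(x_2-p^nx_1)\big)\;e\big(rt_2(z_2-\lambda_nz_1)\big)=1
\]
defines an equivariant family of lines. Its slope measure, after averaging over $x_1$ and $x_2$, is $rt_2\,\delta_{\lambda_n}$.

Add these families over all $n$, and over the powers $r$ which occur in the binary expansion of $f(\lambda_n)\log p/t_2$. The result is measurable in $(t_1,t_2)$, and its slope measure is $\log p\,\sum_nf(\lambda_n)\delta_{\lambda_n}$. Averaging over $t_1$ gives $f\,d^*\lambda$, and Lemma~\ref{ruled} applies. For real $f$, take the difference of the lifts of $f_+$ and $f_-$.
\end{proof}

\end{document}
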